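# The reverse isoperimetric inequality under a lower curvature bound: Alexandrov spaces, parallel sets and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drach and Tatarko proved that lenses minimize volume among λ-convex bodies of given surface area in space forms. We strengthen this in three ways. The inequality and its equality case hold in every dimension under only a lower curvature bound. For $n\ge3$ the lens minimizes the area of every inner parallel hypersurface. In $\mathbb R^n$ the inequality is stable, and we determine the optimal exponents.

## 1. Introduction

### Previous results

Let $M^n(c)$ be the space form of curvature $c$, and let $\lambda>0$. A *λ-ball* is the convex region bounded by a complete umbilical hypersurface of curvature λ. A convex body is *λ-convex* if it is an intersection of λ-balls, and a *lens* if it is an intersection of two. We write $|\cdot|$ for volume and for area.

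Drach and Tatarko [DT3] proved Borisenko's conjecture: if $K\subset M^n(c)$ is λ-convex and $L$ is a lens with $|\partial L|=|\partial K|$, then $|K|\ge|L|$, with equality only for lenses. They had earlier proved the corresponding inradius inequality [DT1]. To my knowledge, the best results beyond these are the following.

- In variable curvature, the volume inequality is known only for two-dimensional discs (Borisenko [Bo]). In higher dimensions, Ge and Li [GL] proved sharp upper bounds on the radius and the boundary area in nonnegative curvature.
- The comparison of areas of inner parallel bodies is known in three-dimensional space forms [DT1], [DST, §5]. Its proof uses the Gauss–Bonnet theorem.
- Stability is known only in the plane [DT2].

### Setting

Let $\operatorname{sn}''+c\operatorname{sn}=0$, $\operatorname{sn}0=0$, $\operatorname{sn}'0=1$. Put $\operatorname{cn}=\operatorname{sn}'$, $\operatorname{ct}=\operatorname{cn}/\operatorname{sn}$, $\operatorname{md}t=\int_0^t\operatorname{sn}$, and
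$$F=\operatorname{sn}-\lambda\operatorname{md},\qquad a=F',\qquad b=-a'=\lambda+cF .$$
Then $1-a^2=F(\lambda+b)$ and $b^2+ca^2=\lambda^2+c$.

Let $R$ and $r_*$ be the first positive zeros of $a$ and of $ab$, or $\infty$ if there is none. They coincide unless $c<-\lambda^2$, when $r_*<R=\infty$. The lens $L(\sigma)$ of inradius σ exists for $0<\sigma<r_*$, and for $\sigma=R$ if $R<\infty$. Its area increases strictly and continuously from $0$, and is unbounded if $R=\infty$.

Let $X$ be a compact $n$-dimensional Alexandrov space of curvature $\ge c$ with nonempty boundary. Put $d=\operatorname{dist}(\cdot,\partial X)$, $r(X)=\max d$ and $X_t=\{d\ge t\}$.

**Definition.** $X$ is *$(c,\lambda)$-convex* if $r(X)\le R$ and $u=F\circ d$ satisfies
$$u''+cu\le-\lambda \tag{1}$$
in the sense of distributions along every unit-speed shortest path.

This class contains the following spaces.

1. *All λ-convex bodies in $M^n(c)$.* For a λ-ball, (1) is an equality. For an intersection of λ-balls, $u$ is the infimum of the corresponding functions.
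2. *All compact connected Riemannian manifolds with $\sec\ge c$ whose boundary has principal curvatures $\ge\lambda$.* Riccati comparison gives $d\le R$ and $\nabla^2d\le-(b/a)(d)$ on $(\nabla d)^\perp$ in the barrier sense, so $\nabla^2u\le-b(d)$. If $d$ attains $R$, argue with $\lambda'<\lambda$ and let $\lambda'\uparrow\lambda$.
3. *For $c>-\lambda^2$, all $X$ whose boundary has extrinsic curvature $\ge\lambda$ in the base-angle sense.* This is a theorem of Alexander and Bishop [AB]; see [GL, Theorem 2.1].

### New results

**Theorem A.** Let $X$ be $(c,\lambda)$-convex, of dimension $n\ge2$. There is a lens $L\subset M^n(c)$ with $|\partial L|=|\partial X|$, and
$$|X|\ge|L|,\qquad r(X)\ge r(L).$$
Equality holds in either inequality if and only if $X$ is isometric to $L$.

**Theorem B.** Let $X$ be $(c,\lambda)$-convex, of dimension $n\ge3$. Let $L=L(r_0)$, where $r_0\le r(X)$ and $r_0<r_*$. Then
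$$t\longmapsto\frac{|\partial X_t|-|\partial L_t|}{a(t)\,b(t)\,\big(a(t)^2-a(r_0)^2\big)^{(n-3)/2}}$$
is nondecreasing on $[0,r_0)$. In particular, the lens with $|\partial L|=|\partial X|$ satisfies
$$|\partial X_t|\ge|\partial L_t|\qquad(0\le t<r(L)). \tag{2}$$

Integrating (2) gives $\int_Xf(d)\ge\int_Lf(d)$ for every Borel function $f\ge0$. The volume inequality is the case $f=1$. For $n\ge4$, (2) is new even in $\mathbb R^n$. It can fail for $n=2$ (see the end of §4).

**Theorem C.** Let $L\subset\mathbb R^n$, $n\ge2$, be a λ-convex lens that is not a ball. There is $C=C(n,L)$ such that every λ-convex body $K$ with $|\partial K|=|\partial L|$ satisfies, after a rigid motion,
$$|K\triangle L|\le C\,(|K|-|L|),\qquad d_H(K,L)\le C\,(|K|-|L|)^{2/n}.$$
Here $d_H$ is the Hausdorff distance. Neither exponent can be increased.

We take several ideas from [DT3]: polar coordinates at the incentre, the radial angle comparison of Borisenko and Drach, the Voronoi argument of Lemma 1, and the truncation of the lens together with identity (10). The main new step is to apply them to the *second* derivative of $|X_t|$, in a form that allows the volume density to drop below the model one. The main theorem of [DT3] is not used.

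## 2. Polar coordinates

### Tools

We use the basic theory of Alexandrov spaces, including the doubling theorem [BGP, KLP], the coarea formula [AK], and the almost everywhere uniqueness of shortest paths from a point [OS]. We also use three further results.

- **(T1)** [KS] Contracting shortest paths from a point by a factor $q\in(0,1)$ multiplies the volume element at distance ρ by at least $q(\operatorname{sn}q\rho/\operatorname{sn}\rho)^{n-1}$.
- **(T2)** [Fu, Theorem 1.3] If compact Alexandrov spaces of curvature $\ge c$ converge without collapse, and their boundaries converge to the boundary of the limit, then the boundary areas converge.
- **(T3)** [Li] A 1-Lipschitz surjection between compact $n$-dimensional Alexandrov spaces without boundary and of equal volume is an isometry.

Let $X$ be $(c,\lambda)$-convex. Fix $o$ with $d(o)=r:=r(X)$, and let Σ be the space of directions at $o$. Then $|\Sigma|\le|\mathbb S^{n-1}|$, with equality only for the round sphere.

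Let $\gamma_\omega:[0,\tau(\omega)]\to X$ be the maximal shortest path in direction ω, where possibly $\tau(\omega)=0$. The set $\Omega=\{(\rho,\omega):\rho\le\tau(\omega)\}$ is closed in the cone of curvature $c$ over Σ. By Toponogov's theorem, $\exp(\rho,\omega)=\gamma_\omega(\rho)$ is a 1-Lipschitz surjection $\Omega\to X$.

Pull back volume by the almost everywhere defined inverse of $\exp$. The resulting measure is at most the cone measure, so it equals
$$w(\rho,\omega)\operatorname{sn}^{n-1}\!\rho\;d\rho\,d\omega,\qquad 0\le w\le1. \tag{3}$$
By (T1), $w(q\rho,\omega)\ge w(\rho,\omega)$ almost everywhere, for each $q$. By Fubini's theorem we may take $w$ nonincreasing and left-continuous in ρ.

Let $Q\subset\Sigma$ be the set of directions of shortest paths to $\partial X$, and put $\theta(\omega)=\operatorname{dist}(\omega,Q)$. The derivative of $d$ in direction ω is $-\cos\theta(\omega)$. Since $o$ is a maximum point, $\theta(\omega)\le\pi/2$. Write
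$$\langle f\rangle=2|\mathbb S^{n-2}|\int_0^{\pi/2}f(\theta)\sin^{n-2}\theta\,d\theta .$$

**Lemma 1.** If $f\ge0$ is bounded and nondecreasing, then
$$\int_\Sigma f(\theta(\omega))\,d\omega\le\frac{|\Sigma|}{|\mathbb S^{n-1}|}\langle f\rangle\le\langle f\rangle .$$
If $\Sigma=\mathbb S^{n-1}$ and equality holds for a continuous strictly increasing $f$, then $Q$ is an antipodal pair.

*Proof.* Extend $f$ by a constant beyond $\pi/2$. Replace $Q$ by a finite ε-net in it, which does not decrease the integral. The Voronoi cells of the net are star-shaped and have radius at most $\pi/2+\varepsilon$.

Apply (3) in Σ at the centre of a cell; this is trivial for $n=2$. Along each ray, the measure of the cell is $\sin^{n-2}\theta\,d\theta$ times a nonincreasing function. By Chebyshev's integral inequality, the mean of $f$ on the cell is at most its $\sin^{n-2}$-weighted mean on $[0,\pi/2+\varepsilon]$. Sum over the cells and let $\varepsilon\to0$.

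Now let $\Sigma=\mathbb S^{n-1}$. Taking indicator functions shows that each $t$-neighbourhood of $Q$, $t<\pi/2$, has at least the measure of two caps of radius $t$. Equality for $f$ forces equality for a dense set of $t$. Small $t$ gives $\#Q\le2$, and $\theta\le\pi/2$ then makes $Q$ antipodal. ∎

### The model

For finite $r\in(0,R]$ and $\theta\in[0,\pi/2]$, let
$$m_{r,\theta}(\rho)=F(r)-a(r)\cos\theta\operatorname{sn}\rho-b(r)\operatorname{md}\rho .$$
This solves $m''+cm=-\lambda$. If $c>0$, it is negative on $[\pi/(2\sqrt c),\pi/\sqrt c]$, and we consider only zeros below $\pi/(2\sqrt c)$.

Let ℓ be a positive zero and put $z=-m'(\ell)$. Then $m(\ell-x)=z\operatorname{sn}x-\lambda\operatorname{md}x$, and $m'^2+2\lambda m+cm^2$ is constant. With $a=a(r)$, this gives
$$z=\frac{F(r)+\lambda\operatorname{md}\ell}{\operatorname{sn}\ell},\qquad z\operatorname{cn}\ell-\lambda\operatorname{sn}\ell=a\cos\theta,\qquad z^2=1-a^2\sin^2\theta. \tag{4}$$
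Hence $z>0$, the zero is unique, and $\ell(r,\theta)$ and $z(r,\theta)$ are smooth where defined. Since $m_{r,0}(\rho)=F(r-\rho)$, we have $\ell(r,0)=r$. If $r<R$, then ℓ is strictly increasing in θ.

If $b(r)>0$, then $\ell(r,\cdot)$ is defined on all of $[0,\pi/2]$ and is the radial function of $L(r)$. If $b(r)\le0$, then $c<-\lambda^2$, and ℓ is defined exactly when $\sqrt{-c}\,a(r)\cos\theta+b(r)>0$.

**Lemma 2.**

(i) We have $u(\gamma_\omega(\rho))\le m_{r,\theta(\omega)}(\rho)$. Thus $\tau(\omega)\le\ell(r,\theta(\omega))$ whenever the latter is defined.

(ii) Suppose $\gamma_\omega(\rho)\in\partial X$, and let $-z$ be the left derivative of $d\circ\gamma_\omega$ at ρ. Then there is $\Theta\in[0,\theta(\omega)]$ with $\rho=\ell(r,\Theta)$ and $z\ge z(r,\Theta)$.

*Proof.* Part (i) follows from (1) by Sturm comparison, since the initial data agree.

In (ii) we have $\rho\ge r$, so $m_{r,0}(\rho)\le0\le m_{r,\theta(\omega)}(\rho)$. The intermediate value theorem gives Θ. Sturm comparison backwards from ρ gives $F(r)\le z\operatorname{sn}\rho-\lambda\operatorname{md}\rho$. Now use (4). ∎

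### Parallel sets

Let $0\le t<\min(r,r_*)$ and $\lambda_t=b(t)/a(t)>0$. The functions $F$ and $a$ belonging to $\lambda_t$ are $(F(t+\cdot)-F(t))/a(t)$ and $a(t+\cdot)/a(t)$. The function $u_t=(u-F(t))/a(t)$ satisfies $u_t''+cu_t\le-\lambda_t$.

If $c>0$, then $\operatorname{diam}X<\pi/\sqrt c$ by Lemma 2(i). So for every $c$, the maximum principle gives $u_t>0$ inside each shortest path with endpoints in $X_t$. In particular, $X_t$ is convex.

Its Alexandrov boundary is $\{d=t\}$. Indeed, for $t>0$, first variation shows that at such a point its space of directions is a proper convex subset of that of $X$. Therefore $X_t$ is $(c,\lambda_t)$-convex, with inradius $r-t$ and the same $o$, $Q$ and $w$. Both $X_t$ and $\partial X_t$ vary continuously in the Hausdorff metric, so $|\partial X_t|$ is continuous by (T2).

Let $\Sigma_t=\{\omega:d(\gamma_\omega(\tau(\omega)))\le t\}$. For $\omega\in\Sigma_t$, the path $\gamma_\omega$ meets $\partial X_t$ at a unique distance $\rho_t$. Let $-z_t$ be the left derivative of $d\circ\gamma_\omega$ there. Define
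$$V(\rho)=\int_0^\rho\operatorname{sn}^{n-1},\qquad A(\rho,z)=\frac{\operatorname{sn}^{n-1}\rho}{z},\qquad H_\lambda(\rho,z)=\frac{(n-1)\operatorname{ct}\rho}{z}-\frac{\lambda}{z^2}.$$
In integrals over $\Sigma_t$, these functions and $w$ are evaluated at $\rho=\rho_t$, $z=z_t$.

**Lemma 3.** We have
$$|\partial X_t|=\int_{\Sigma_t}wA,\qquad |X_t|\ge\int_{\Sigma_t}wV, \tag{5}$$
and, for $t_1<t_2$,
$$|\partial X_{t_2}|-|\partial X_{t_1}|\ge-\int_{t_1}^{t_2}\!\int_{\Sigma_t}wA\,(H_{\lambda_t}+\lambda_t)\,d\omega\,dt. \tag{6}$$
For a lens these are all equalities.

*Proof.* By Lemma 2(ii) for $X_t$, the slope $z_t$ has a positive lower bound, uniform in ω and locally uniform in $t$. So $t\mapsto\rho_t$ is locally Lipschitz, with derivative $-1/z_t$ almost everywhere.

Changing variables in (3) gives
$$|X_{t_1}|-|X_{t_2}|=\int_{t_1}^{t_2}\int_{\Sigma_t}wA\,d\omega\,dt .$$
By the coarea formula, the first identity in (5) holds for almost every $t$. Both sides are right-continuous, the right side by dominated convergence, so it holds for all $t$. The inequality in (5) follows from the monotonicity of $w$.

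Fix ω. The quantity $Z=a(t)z_t$ is minus the left derivative of $u\circ\gamma_\omega$ at $\rho_t$. Since (1) says $u''\le-b(d)$, the function $Z$ is nonincreasing in $t$, and $Z'\le-b(t)/z_t$ almost everywhere. Write
$$wA=\frac wZ\cdot a(t)\operatorname{sn}^{n-1}\rho_t .$$
The first factor, taken to be $0$ while $\omega\notin\Sigma_t$, is nondecreasing in $t$. The second is positive and locally Lipschitz. Hence the singular part of the derivative of $wA$ is nonnegative, and its absolutely continuous part is at least
$$wA\Big(\frac{\lambda_t}{z_t^2}-\lambda_t-\frac{(n-1)\operatorname{ct}\rho_t}{z_t}\Big).$$
Integrating gives (6). For a lens, $\Sigma_t=\Sigma$, $w=1$, and (1) is an equality along rays. ∎

## 3. The key inequality

Fix $0<r_0<r_*$, and put $a_0=a(r_0)\in(0,1)$ and $b_0=b(r_0)>0$. Define
$$G=\begin{cases}A-\mu V,\quad\ \ \mu=\dfrac{\lambda}{1-a_0^2},& n=2,\\[3mm] A\,(H_\lambda-\nu),\quad \nu=\dfrac{(n-3)\lambda}{1-a_0^2}-\dfrac c\lambda,& n\ge3,\end{cases}$$
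and put $g(r,\theta)=G(\ell(r,\theta),z(r,\theta))$.

**Proposition 4.** If $r=r(X)\ge r_0$, then
$$\int_{\Sigma_0}wG\le\langle g(r_0,\cdot)\rangle .$$
The right side is the value of the left side for $L(r_0)$. The inequality is strict if $n\ne3$ and $r>r_0$.

*Proof.* Rescale so that $\lambda=1$, and write $H=H_1$. Then
$$\mu+c=\frac{b_0^2}{1-a_0^2},\qquad \nu+(n-2)c=\frac{(n-3)b_0^2}{1-a_0^2}. \tag{7}$$
Below, $a,b,F$ are evaluated at $r$. On the model, put
$$s=\operatorname{sn}\ell,\qquad y=z\operatorname{ct}\ell,\qquad h=y-1,\qquad \zeta=cz^2,\qquad W=ny-1 .$$
By (4), $h=a\cos\theta/s\ge0$. Also $y^2+\zeta=z^2/s^2>0$ and $z^2H=(n-1)y-1$.

**Step 1: reduction to the model.** On the region $z\operatorname{ct}\rho\ge1$,
$$\partial_zG<0\quad\text{wherever }G>0. \tag{8}$$
This is clear for $n=2$. For $n\ge3$ it follows from $z^3\partial_zH=2-(n-1)z\operatorname{ct}\rho\le0$.

Let $g^+=\max(g,0)$, extended by $0$ where ℓ is undefined. Put
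$$\hat g(r,\theta)=\sup_{\theta'\le\theta}g^+(r,\theta'),\qquad M(r)=\langle\hat g(r,\cdot)\rangle .$$
By Lemma 2(ii), (8) and $0\le w\le1$, we have $wG\le g^+(r,\Theta)\le\hat g(r,\theta(\omega))$ on $\Sigma_0$. Lemma 1 then gives
$$\int_{\Sigma_0}wG\le M(r).$$

**Step 2: the case $n=3$.** Here $\nu=-c$, so
$$g=\frac{s^2(y^2+\zeta-h^2)}{z^3}=\frac{1-a^2}{(1-a^2\sin^2\theta)^{3/2}} .$$
If $a\ge1$, then $M(r)=0$. If $a<1$, the last expression is nondecreasing on $[0,\pi/2]$, and its product with $\sin\theta$ has primitive $-\cos\theta/\sqrt{1-a^2\sin^2\theta}$. Hence $M(r)\le4\pi=\langle g(r_0,\cdot)\rangle$.

From now on $n\ne3$.

**Step 3: derivative identities.** Temporarily let ℓ solve $m_{r,\theta}(\ell)=-v$ for small $|v|$, with $z=-m'(\ell)=a\cos\theta\operatorname{cn}\ell+bs$. For $D=\partial_v$ we have $D\ell=1/z$ and $Dz=(1-cv)/z$. Therefore $g=\mathcal L\,V(\ell)$, where
$$\mathcal L f=(Df-\mu f)|_{v=0}\quad(n=2),\qquad \mathcal Lf=(D^2f-\nu Df)|_{v=0}\quad(n\ge4).$$

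Implicit differentiation gives, for all small $v$,
$$\ell_\theta=\frac{as\sin\theta}z,\qquad \ell_r=\frac{a\operatorname{cn}\ell+bs\cos\theta}{z}=\cos\theta+\frac{a\operatorname{cn}\ell\,\sin^2\theta}z .$$
So $\partial_\theta(s\sin\theta)=s\,\ell_r$. Since $\mathcal L$ commutes with $\partial_r$ and $\partial_\theta$,
$$g_\theta=a\sin\theta\;\mathcal L(s^n/z), \tag{9}$$
$$\int_0^Tg_r\sin^{n-2}\theta\,d\theta=\frac{\sin^{n-1}T}{n-1}\,\mathcal L(s^{n-1})\Big|_{\theta=T}. \tag{10}$$

We claim that
$$\mathcal L(s^n/z)=0\quad\Longrightarrow\quad\mathcal L(s^{n-1})\le0. \tag{11}$$
We have $D(s^n/z)=s^n(W+cv)/z^3$ and $D(s^{n-1})=(n-1)s^{n-1}y/z^2$. For $n=2$, the hypothesis says $\mu=(2y-1)/z^2$, and then $\mathcal Ls=-sh/z^2\le0$.

For $n\ge4$, use $z^2D\log s=y$, $z^2D\log z=1$ and $z^2Dy=y-y^2-\zeta$ at $v=0$. These give
$$\mathcal L(s^n/z)=\frac{s^nW}{z^3}(S-\nu),\qquad z^2S=\frac{(n-1)(ny^2-\zeta)}W-3,$$
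$$\mathcal L(s^{n-1})=\frac{(n-1)s^{n-1}y}{z^2}(S^*-\nu),\qquad z^2S^*=(n-2)y-1-\frac\zeta y .$$
Now
$$z^2(S-S^*)=\frac{h\,(ny^2-2y+\zeta)}{yW}\ge0,$$
because $\zeta>-y^2$ and $y\ge1$. This proves (11).

**Step 4: the shape of $g$.** We prove three facts.

- (a) $g^+$ is locally Lipschitz in $(r,\theta)$.
- (b) For $r_0\le r<R$, the set $J=\{\theta:g(r,\theta)>0\}$ is empty or an interval containing $0$. In the latter case there is $T\in J$ such that, on $J$, $g$ increases strictly before $T$ and decreases strictly after $T$.
- (c) For $r=r_0$, we have $J=[0,\pi/2]$ and $T=\pi/2$. For $r>r_0$, we have $T<\pi/2$.

Near a pair $(r,\theta)$ where ℓ is undefined, ℓ is either undefined or arbitrarily large. So for (a) it suffices to show that, when $c<0$, $g$ is negative for large ℓ, locally uniformly in $r$.

For (c), note that if $r>r_0$ and $\ell(r,\pi/2)$ is defined, then $b(r)>0$, and hence $a<a_0$.

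*The case $n=2$.* Put $x=\operatorname{md}\ell$, which increases with θ. From $s^2=x(2-cx)$ and (4),
$$g=\frac{(1+b)x}{F+x}-(\mu+c)x ,$$
where $\mu+c>0$ by (7). If $1+b\le0$, then $g<0$. Otherwise this expression is strictly concave in $x\ge0$, vanishes at $0$, and is negative for large $x$. At $\theta=\pi/2$ we have $x=F/b$ and
$$\frac{dg}{dx}=\frac1{1-a^2}-\frac1{1-a_0^2}.$$
Facts (a)–(c) follow.

*The case $n\ge4$.* If $c<0$ and $\ell\to\infty$, then $z\to1/\sqrt{-c}$ and $H\to-(n-2)c$. This limit is less than ν by (7), which proves (a).

Put $\varepsilon=1/(n-2)$. On $J$ we have $(n-1)y-1>\nu z^2\ge-(n-2)\zeta$, that is,
$$\zeta>-y-\varepsilon h. \tag{12}$$
For fixed $r$, let a dot denote $-z\,d/d\ell$, which for $\theta>0$ is a negative multiple of $\partial_\theta$. By (4), $\dot z=hz$ and $\dot y=2y^2-y+\zeta$. Therefore
$$z^2\dot H=(n-1)(y+\zeta)+2h,$$
$$\frac{z^2W^2}{n(n-1)}\,\dot S=(ny^2-2y+\zeta)(2y^2-y+\zeta)-2hWy^2+\frac{6hW^2}{n(n-1)}. \tag{13}$$
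By (12), $\dot H>0$ on $J$. Thus $H$ decreases in θ wherever $H>\nu$, so $J$ is an initial interval.

Again by (12), the two factors of the product in (13) exceed the nonnegative numbers
$$n-3+(2n-3-\varepsilon)h+nh^2\qquad\text{and}\qquad h(2-\varepsilon+2h).$$
Substitute these and expand, using $y=1+h$ and $W=n-1+nh$. The right side of (13) then exceeds
$$h\left[\frac{(n-3)(n-4)}{n(n-2)}+(1-\varepsilon)(2-\varepsilon)h+\frac{(n-3)(n+2)}{(n-1)(n-2)}h^2\right]\ge0 .$$
So $S$ is strictly decreasing in θ on $J$. By (9), $g_\theta$ has the sign of $S-\nu$ for $\theta>0$. This proves (b).

At $\theta=\pi/2$ we have $y=1$ and $z^2=1-a^2$, so
$$S-\nu=(n-3)\Big(\frac1{1-a^2}-\frac1{1-a_0^2}\Big).$$
For $r=r_0$ we also have $H-\nu=b_0^2/(1-a_0^2)>0$ there. This proves (c).

**Step 5: $M$ decreases.** By (a), $M$ is continuous. By (c), $M(r_0)=\langle g(r_0,\cdot)\rangle>0$. It suffices to show that $M'(r)<0$ whenever $r_0<r<R$ and $M(r)>0$.

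By (b), the maximum defining $\hat g(r,\theta)$ is positive and is attained only at $\min(\theta,T)$. Hence $\partial_r\hat g(r,\theta)=g_r(r,\min(\theta,T))$. By (a) and dominated convergence,
$$\frac{M'(r)}{2|\mathbb S^{n-2}|}=\int_0^Tg_r\sin^{n-2}\theta\,d\theta+g_r(r,T)\int_T^{\pi/2}\sin^{n-2}\theta\,d\theta .$$
The first term vanishes if $T=0$. If $T>0$, then $g_\theta(r,T)=0$, and the first term is nonpositive by (9)–(11).

For the second term, write $g=\Gamma(r,\ell)$, where
$$\Gamma(r,\rho)=G\Big(\rho,\frac{F(r)+\operatorname{md}\rho}{\operatorname{sn}\rho}\Big).$$
At $\theta=T$, (8) gives $\Gamma_r=(a/s)\,\partial_zG<0$. If $T>0$, then $\Gamma_\rho=0$ there. If $T=0$, then $\Gamma_\rho\le0$ and $\ell_r=1$. In both cases $g_r(r,T)<0$. Since $T<\pi/2$, we get $M'(r)<0$. ∎

## 4. Proofs of Theorems A and B

**The monotonicity formula.** Let $n\ge3$, $L=L(r_0)$ and $E(t)=|\partial X_t|-|\partial L_t|$. Apply Proposition 4 to $X_t$ and the $\lambda_t$-lens $L_t$. The multiplier is
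$$\nu_t=\frac{(n-3)\lambda_t\,a(t)^2}{a(t)^2-a_0^2}-\frac c{\lambda_t}.$$
By (5), the inner integral in (6) equals $\int_{\Sigma_t}wG+(\nu_t+\lambda_t)|\partial X_t|$. Subtracting the equality (6) for $L$ gives
$$E(t_2)-E(t_1)\ge-\int_{t_1}^{t_2}(\nu_t+\lambda_t)E(t)\,dt .$$
Let Ψ be the denominator in Theorem B. From $a'=-b$ and $b'=ca$ we get $\Psi'/\Psi=-(\nu_t+\lambda_t)$. So the continuous function $E/\Psi$ has nonnegative distributional derivative, as claimed.

**The inradius.** Suppose $b(r)>0$. The function $A(\ell(r,\theta),z(r,\theta))$ is nondecreasing in θ. So (5), Lemma 2(ii) and Lemma 1 give $|\partial X|\le|\partial L(r)|$.

If $b(r)\le0$, then lenses have arbitrarily large area, and all have inradius less than $r$.

In both cases there is a lens $L=L(r_0)$ with $|\partial L|=|\partial X|$ and $r_0\le r$.

**The volume.** Let $\sigma\le r_0$ and $\sigma<r_*$, so that $|\partial X|\ge|\partial L(\sigma)|$.

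For $n\ge3$, the monotonicity formula gives $|\partial X_t|\ge|\partial L(\sigma)_t|$ for $t<\sigma$. By the coarea formula,
$$|X|\ge|L(\sigma)|+|X_\sigma| .$$
For $n=2$, (5) and Proposition 4 give
$$|\partial X|-\mu|X|\le|\partial L(\sigma)|-\mu|L(\sigma)|,\qquad \mu=\frac{\lambda}{1-a(\sigma)^2},$$
with strict inequality if $r>\sigma$.

Take $\sigma=r_0$, or let $\sigma\uparrow r_0$ if $r_0=R$. This proves (2) and $|X|\ge|L|$, and shows that $|X|>|L|$ if $r>r_0$.

**Equality.** It remains to show that $r=r_0$ forces $X\cong L$. In that case Lemmas 2(i) and 1 give
$$|L|\le|X|\le|\Omega|\le\int_\Sigma V\big(\ell(r,\theta(\omega))\big)\,d\omega\le\frac{|\Sigma|}{|\mathbb S^{n-1}|}\,|L|\le|L| .$$
Thus Σ is the round sphere, and the cone over it is $M^n(c)$. If $r<R$, then $Q$ is an antipodal pair by Lemma 1. If $r=R$, then $\ell\equiv R$. Either way Ω is a closed subset of full measure in a copy of $L$, so $\Omega=L$.

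By Lemma 2(i), the 1-Lipschitz surjection $\exp:L\to X$ maps $\partial L$ into $\partial X$. It therefore induces a 1-Lipschitz surjection between the doubles, which have equal volume. By (T3) this is an isometry, and hence so is $\exp$. ∎

**Remark.** Inequality (2) fails for $n=2$, $\lambda=1$, $c<-1$. By Lemma 3, a lens satisfies
$$-\frac d{dt}\Big|_{t=0}|\partial L_t|=|\partial L|+\frac{4a_0}{\sqrt{1-a_0^2}},$$
and the last term stays bounded as $|\partial L|\to\infty$. For a disc $X$, the corresponding rate exceeds $\sqrt{-c}\,|\partial X|$. So large discs violate (2) for small $t>0$.

## 5. Proof of Theorem C

Rescale so that $\lambda=1$. We use standard facts on support functions and mixed area measures [Sch]. A 1-convex body $K$ is a Minkowski summand of the unit ball $B$. So both $h_K(x)$ and $|x|-h_K(x)$ are convex. On the sphere, $h_K$ is therefore $C^{1,1}$, with $0\le\nabla^2h_K+h_KI\le I$.

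Fix a unit vector $e$. Write $\omega=\cos\theta\,e+\sin\theta\,\xi$, with $\theta\in[0,\pi]$ and $\xi\in\mathbb S^{n-2}$. For $0<\alpha<\pi/2$, let
$$\Lambda_\alpha=(B+\cos\alpha\,e)\cap(B-\cos\alpha\,e).$$
Its support function is $\sin\alpha\sin\theta$ on the *band* $\alpha\le\theta\le\pi-\alpha$, and $1-\cos\alpha\,|\cos\theta|$ on the two remaining *caps*. Also
$$|\partial\Lambda_\alpha|=2|\mathbb S^{n-2}|\int_0^\alpha\sin^{n-2},\qquad|\Lambda_\alpha|=\frac{2|\mathbb S^{n-2}|}{n-1}\int_0^\alpha\sin^n. \tag{14}$$

Let $L=\Lambda_{\alpha_0}$ and $\delta=|K|-|L|$. Since $\operatorname{diam}K\le2$, it suffices to treat small δ. Below, $o(1)$ refers to $\delta\to0$, uniformly in $K$, and $C$ depends only on $n$ and $\alpha_0$.

**Step 1: an enclosing lens.** By Blaschke selection and the equality case of Theorem A, $K$ is within $o(1)$ of a congruent copy of $L$.

Rotate $K$ so that $e$ is a direction of minimal width. The support points with normals $\pm e$ then differ by a multiple of $e$. After a translation, the supporting unit balls at these points intersect in a lens $\Lambda=\Lambda_\alpha\supset K$ of the same minimal width. Hence $\alpha=\alpha_0+o(1)$. It follows that $|\Lambda\setminus K|=o(1)$, and so $d_H(K,\Lambda)=o(1)$. Put
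$$\phi=h_\Lambda-h_K\ge0,\qquad N=\int\phi\,d\omega,\qquad \Delta A=|\partial\Lambda|-|\partial K|,\qquad\Delta V=|\Lambda|-|K| .$$

The 1-homogeneous function φ is convex on the cone over each cap, and $\phi(\pm e)=0$. So along a meridian in a cap, $\phi/\sin\theta$ is nondecreasing as one moves away from the pole.

On the planar sector over a meridian of the band, $h_\Lambda$ is linear, so φ is concave. Consequently $p(\xi)=\max_\theta\phi(\theta,\xi)$ is attained in the band, and $p(\xi)\le C\int_\alpha^{\pi-\alpha}\phi\,d\theta$. Thus
$$\int p\,d\xi\le CN. \tag{15}$$

**Step 2: the volume lost.** With $h_q=(1-q)h_K+qh_\Lambda$,
$$\Delta V=\int_0^1\!\!\int\phi\,\det(\nabla^2h_q+h_qI)\,d\omega\,dq .$$
The determinant is at most $1$. On the band, Hadamard's inequality bounds it by
$$\partial_\theta^2h_q+h_q=-(1-q)(\phi_{\theta\theta}+\phi).$$
The integral of this along a meridian of the band is at most $2\|\nabla\phi\|_\infty$. That is $o(1)$, because $\phi\to0$ with bounded second derivatives. By (15),
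$$\Delta V\le\int_{\rm caps}\phi\,d\omega+o(1)N. \tag{16}$$

**Step 3: the area lost.** Telescoping mixed volumes gives
$$\Delta A=\int\phi\,d\mathsf S_K,\qquad \mathsf S_K=\sum_{k=0}^{n-2}S(K[k],\Lambda[n-2-k],B;\cdot).$$
The measure $\mathsf S_\Lambda$ has density $n-1$ on the caps and $(\sin\alpha/\sin\theta)^{n-2}$ on the band. The term $k=0$ shows that $\mathsf S_K\ge\mathsf S_\Lambda/(n-1)$. Hence
$$N\le C\,\Delta A. \tag{17}$$

Fix a small $\eta>0$ and let $\beta=\alpha-\eta$. Put
$$f_+(\xi)=\frac{\phi(\beta,\xi)}{\sin\beta},\qquad f_-(\xi)=\frac{\phi(\pi-\beta,\xi)}{\sin\beta}.$$
Define ψ to equal φ within distance β of the poles, and $f_\pm\sin\theta$ on the rest of the respective caps. On the band, put
$$\psi=\frac{f_+\sin(\pi-\alpha-\theta)+f_-\sin(\theta-\alpha)}{2\cos\alpha}.$$
By Step 1, $0\le\psi\le\phi$, and $\psi\le f_\pm\sin\theta$ on the caps. By (15),
$$\int_{\rm caps}(\phi-\psi)\,d\omega\le C\eta N. \tag{18}$$

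Interior estimates for convex functions bound the supremum and the Lipschitz constant of ψ by $C_\eta N$. Since $\mathsf S_K-\mathsf S_\Lambda\to0$ weakly, for fixed η we get
$$\Delta A\ge\int\psi\,d\mathsf S_K\ge\int\psi\,d\mathsf S_\Lambda-o(1)N. \tag{19}$$

Let $I_0=\int(f_++f_-)\,d\xi$. Then
$$\int_{\rm caps}\psi\,d\omega\le I_0\int_0^\alpha\sin^{n-1}\le\frac{I_0\sin^n\alpha}{n\cos\alpha},\qquad\int_{\rm band}\psi\,d\mathsf S_\Lambda=I_0\sin^{n-2}\alpha\,\cos\alpha .$$
Therefore
$$\int\psi\,d\mathsf S_\Lambda\ge(n-1+n\cot^2\alpha)\int_{\rm caps}\psi\,d\omega=\Big(\frac{n-1}{\sin^2\alpha}+\cot^2\alpha\Big)\int_{\rm caps}\psi\,d\omega. \tag{20}$$

**Step 4: conclusion.** Combine (16)–(20), choosing first η and then δ small. The extra term $\cot^2\alpha$ in (20) yields $\kappa=\kappa(n,\alpha_0)>0$ such that
$$\Delta V\le\Big(\frac{\sin^2\alpha_0}{n-1}-\kappa\Big)\Delta A .$$
Since $\Delta A=|\partial\Lambda|-|\partial L|\ge0$, (14) gives
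$$0\le\alpha-\alpha_0\le C\Delta A,\qquad |\Lambda|-|L|\ge\frac{\sin^2\alpha_0}{n-1}\Delta A .$$
Subtracting, $\delta\ge\kappa\,\Delta A$. Hence
$$|K\triangle L|\le|\Lambda\setminus K|+|\Lambda\setminus L|\le C\delta .$$

Let $P=\max\phi$, which is attained in the band. As φ has bounded second derivatives, $\phi\ge P/2$ within distance $\sqrt P/C$ of a maximum point. So (15) and (17) give
$$P\cdot P^{(n-2)/2}\le CN\le C\delta .$$
Therefore $d_H(K,L)\le P+C(\alpha-\alpha_0)\le C\delta^{2/n}$.

**Step 5: sharpness.** Take $e=e_n$. Cut $\Lambda_\alpha$ by the unit ball centred at $-ke_1$, where $k=1+\epsilon-\sin\alpha$. A removed point $x$ satisfies
$$2\cos\alpha\,|x_n|\le\sin^2\alpha-|x|^2,\qquad(\sin^2\alpha-|x|^2)+2k(\sin\alpha-x_1)<2\epsilon+\epsilon^2 .$$
So the removed part lies in a box with two sides $O(\epsilon)$ and $n-2$ sides $O(\sqrt\epsilon)$. By convexity, the area lost is at most the surface area of this box, which is $O(\epsilon^{n/2})$.

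By continuity we can choose $\alpha=\alpha_0+O(\epsilon^{n/2})$ so that the cut body $K_\epsilon$ has area $|\partial L|$. It is not a lens, so its deficit satisfies $0<\delta\le C\epsilon^{n/2}$.

In every position, $\delta\le|K_\epsilon\triangle L|\le C\,d_H(K_\epsilon,L)$. This shows that the first exponent is optimal, and also the second when $n=2$.

Let $n\ge3$, so that $\alpha-\alpha_0=o(\epsilon)$. Suppose that, along a sequence, a copy of $L$ lies within $o(\epsilon)$ of $K_\epsilon$. Let $t$ be the angle between its axis and $e_n$. Comparing widths in direction $e_n$ gives $t^2=o(\epsilon)$. The width of this copy in direction $e_1$ is then at least
$$2\sin\alpha_0\cos t=2\sin\alpha_0-o(\epsilon).$$
But the width of $K_\epsilon$ in that direction is at most $2\sin\alpha_0-\epsilon+o(\epsilon)$, a contradiction. So every copy of $L$ is at distance at least $\epsilon/C$ from $K_\epsilon$. Since $\delta\le C\epsilon^{n/2}$, the exponent $2/n$ is optimal. ∎
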